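\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ca}{\chi_{\mathrm{ap}}}
\newcommand{\cf}{\chi_{\mathrm{fiid}}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sm}{\smallsetminus}

\title{Approximate and exact factor of iid colorings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if the $(d+1)$-regular tree has an approximate fiid $k$-coloring, then the $d$-regular tree has an exact one. Consequently, the measurable and approximate chromatic numbers of the Bernoulli shift of $F_n$ are equal for a set of ranks of density one, and never differ by more than one. We also show that one extra color suffices on all treeings and all graphs of large girth.
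\end{abstract}

\maketitle

\section{Introduction}

A local algorithm for coloring a tree usually leaves a small density of mistakes. How much does it cost to remove them? Write $\ca(d)$ for the least $k$ such that the $d$-regular tree $T_d$ has an approximate factor of iid (fiid) $k$-coloring, and $\cf(d)$ for the least $k$ such that it has an exact one. These numbers control the approximate and measurable chromatic numbers, $\chi^{\mathrm{ap}}_\mu(F_n)$ and $\chi_\mu(F_n)$, of the Bernoulli shift of the free group (see \cite{CK,KM}).

Thornton \cite{Th} adapted an algorithm of Achlioptas and Moore to show that $\ca(4)=3$ and $\ca(6)\le 4$. He then removed the mistakes of that particular algorithm at the price of one more color. We show that in almost every degree there is no price at all, whatever the algorithm.

\begin{thm}\label{thm:main}
Let $d\ge3$. If $T_{d+1}$ has an approximate fiid $k$-coloring, then $T_d$ has an fiid $k$-coloring.
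\end{thm}

\begin{cor}\label{cor:main}
For every $d\geq 3$,
\[\ca(d)\le\cf(d)\le\ca(d+1)\le\ca(d)+1.\]
Moreover, $\chi_\mu(F_n)\le\chi_\mu^{\mathrm{ap}}(F_n)+1$ for every $n\ge2$, and
\[\chi_\mu(F_n)=\chi^{\mathrm{ap}}_\mu(F_n)\]
for all but $O(N/\log N)$ of the ranks $n\le N$.
\end{cor}

To our knowledge, the best earlier comparison was asymptotic: both numbers are $(1+o(1))d/\log d$, by results of Rahman and Vir\'ag \cite{RV} and Bernshteyn \cite{Be}. We do not compute either number, and for each $k$ we leave at most one degree undecided. The line shows that such exceptions can occur, since $\ca(2)=2$ and $\cf(2)=3$.

Theorem \ref{thm:main} concerns Bernoulli shifts. If we do spend one color, we can handle every locally tree-like graph.

\begin{thm}\label{thm:second}
Let $d\ge3$, and suppose $T_d$ has an approximate fiid $k$-coloring.
\begin{enumerate}
\item For every $\epsilon>0$, $T_d$ has a finitary fiid $(k+1)$-coloring that uses one color with probability at most $\epsilon$ and whose coding radius $R$ satisfies $\Pp(R>t)\le C\exp(-e^{ct})$ for some $C,c>0$.
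\item There is $g$ such that every graph of maximum degree at most $d$ and girth at least $g$ is $(k+1)$-colorable. If the graph is Borel and $\mu$ is any Borel probability measure on its vertices, the coloring can be chosen $\mu$-measurable.
\end{enumerate}
\end{thm}

Thornton asked whether every $6$-regular treeing is measurably $5$-colorable, and whether $T_6$ can be $5$-colored with uniform complexity $o(\log\epsilon^{-1})$. Applied to his computer-assisted approximate coloring, Theorem \ref{thm:second} answers both questions positively, with complexity $O(\log\log\epsilon^{-1})$. Our own proofs use no machine computation.

Several ingredients are borrowed. Frozen colorings, and the expectation that efficient algorithms avoid them, come from statistical physics \cite{ZK}. Partially resampling the labels of a local algorithm is a method of Gamarnik and Sudan \cite{GS} and of \cite{RV}. The entropy inequalities come from \cite{Bo,BS,CHV}. Reaching an exact solution by summable improvements follows Lyons and Nazarov \cite{LN}. Section \ref{sec:other} uses the rake-and-compress method of Miller and Reif \cite{MR} and the route from fast algorithms to measurable colorings in \cite{Be}.

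\subsection{Notation and conventions}

By fiid we mean an $\aut(T_d)$-equivariant measurable function of iid uniform vertex labels. A $k$-labelling takes values in $k=\{0,\dots,k-1\}$, and a coloring is a proper labelling. The \textbf{error} of an invariant random labelling is $\err(f)=\Pp(f(u)=f(v))$, where $u\sim v$. An approximate fiid $k$-coloring is a sequence of fiid $k$-labellings whose errors tend to $0$. We may take these to be \textbf{block factors}, which read finitely many bits of each label within a bounded distance, since block factors are dense in probability.

For $u\sim v$, let $\br_v(u)$ be the component of $u$ after $v$ is deleted. The directed edge $(u,v)$ has tail $u$. Its \textbf{children} are the edges $(w,u)$ with $w\ne v$, and the color of a child is the color of its tail.

We can run a block factor for $T_D$ on a forest of maximum degree at most $D$ by attaching imaginary branches, whose labels are stored at the vertices of attachment. We call this \textbf{padding}. We use the mass transport principle freely.

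Entropy and mutual information are written $H$ and $I$, and logarithms are natural. The \textbf{total correlation} of $A_1,\dots,A_n$ is
\[\TC(A_1,\dots,A_n)=\sum_iH(A_i)-H(A_1,\dots,A_n).\]
The edge--vertex inequality \cite{Bo,BS,CHV} says that every finite-valued fiid process $X$ on $T_D$ satisfies
\begin{equation}\label{eq:ev}
H(X(u),X(v))\ge\frac{2(D-1)}{D}H(X(v))\qquad(u\sim v).
\end{equation}
It passes to weak limits. In particular, it rules out approximate $2$-colorings when $D\ge3$, so we assume $k\ge3$ throughout.

\subsection{A note about translation}

Measurable labellings of the Bernoulli shift of $F_n$ are the same as $F_n$-equivariant factors of iid on $T_{2n}$. Thus $\chi_\mu(F_n)\le\cf(2n)$. Conversely, there are fiid labellings of the directed edges of $T_{2n}$ by generators of $F_n$ and their inverses that form a Cayley diagram near a given vertex with probability arbitrarily close to $1$ \cite{Gr,Th2}. Running an $F_n$-equivariant block factor on such a diagram gives
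\[\ca(2n)\le\chi^{\mathrm{ap}}_\mu(F_n)\le\chi_\mu(F_n)\le\cf(2n).\]

\begin{proof}[Proof of Corollary \ref{cor:main} from Theorem \ref{thm:main}]
Deleting an fiid maximal independent set from $T_{d+1}$ leaves a forest of maximum degree at most $d$. By padding, $\ca(d+1)\le\ca(d)+1$. So $\cf(d)\neq\ca(d)$ only if the nondecreasing function $\ca$ increases at $d$. This happens $O(N/\log N)$ times for $d\le 2N$, because $\ca(d)=O(d/\log d)$ \cite{Be}.
\end{proof}

\section{Approximate colorings do not freeze}

\begin{dfn}
Fix a $k$-labelling $f$ of a tree. Every directed edge is $0$-\textbf{frozen}. The edge $(u,v)$ is $(m+1)$-\textbf{frozen} if it has an $m$-frozen child of each color other than $f(u)$.
\end{dfn}

These conditions get stronger as $m$ grows. The goal of this section is the following.

\begin{thm}\label{thm:thaw}
Let $X$ be a $k$-coloring of $T_{d+1}$ that is a weak limit of block factors $f_n$. Restrict $X$ to a fixed copy of $T_d$. Then the probability that a given directed edge of this copy is $m$-frozen tends to $0$ as $m\to\infty$.
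\end{thm}

\subsection{Overview}

Let each frozen edge send the color of its tail as a message to its head. The messages leaving a vertex are determined by those entering it. To model $T_d$ inside $T_{d+1}$, each vertex ignores one random neighbor.

Suppose some messages are nontrivial. We reveal enough of the iid labels that the messages are nearly, but not entirely, determined. An entropy inequality bounds the total correlation of the messages entering a vertex by half of the mutual information across its edges. We show that nearly determined messages use up essentially all of this allowance on the edges that are not ignored. The ignored edges then overdraw it, unless the mutual information is zero.

In that case distant messages are independent. A given message depends on a vanishing random fraction of them, so it carries no information about $X$. This is absurd, because it is a nonconstant function of $X$.

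\subsection{Definitions and some lemmas}

The first two lemmas are essentially known \cite{BS,CHV}. We include the proofs because they are short.

\begin{lem}\label{lem:sparse}
Let $S$ be a weak limit of fiid sets of vertices of $T_D$, with density $p\in(0,1)$. Given $v\in S$, the expected number of neighbors of $v$ in $S$ is at most $2+5D/\log(1/p)$.
\end{lem}
\begin{proof}
Call this expectation $a$. An edge meets $S$ with probability $s=(2-a/D)p\ge p$. For the indicator of $S$, the left side of \eqref{eq:ev} is therefore at most $s\log(3e/p)$. The right side is at least $(2-2/D)p\log(1/p)$. Hence $(a-2)\log(1/p)\le 2D\log(3e)\le 5D$.
\end{proof}

\begin{lem}\label{lem:star}
Let $\mathcal E$ be an invariant random decoration of $T_D$, and let $\xi$ be iid labels independent of $\mathcal E$. Suppose each directed edge has a finite-valued label, computed equivariantly from $\mathcal E$ and from the values of $\xi$ within a bounded distance. Let $Y_e$ be the tuple of these labels within a fixed distance of the edge $e$. Then
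\[H\bigl((Y_e)_{e\ni v}\mid\mathcal E\bigr)\ge\tfrac D2H(Y_e\mid\mathcal E).\]
\end{lem}
\begin{proof}
Take further iid uniform variables $U=(U_w)$, and put
\[h(w,Y)=I\bigl(Y;\xi_w\mid \mathcal E,U,(\xi_x)_{U_x<U_w}\bigr).\]
For the variables in question, the chain rule gives $\sum_wh(w,Y)=H(Y\mid\mathcal E)$. Refining $Y$ can only increase $h(w,Y)$. By symmetry, the vertices of $\br_v(u)$ contribute exactly half of $\sum_w h(w,Y_{uv})$. Sum over the $D$ disjoint branches at $v$.
\end{proof}

The next lemma is the heart of the proof. It shares the mutual information of two variables between them according to how rare their values are. Put
\[\Phi(p,r)=p\log(p/r)-p+r\ge0.\]

\begin{dfn}
Let $A,O$ be finite-valued random variables. Write $\lambda(a)=-\log\Pp(A=a)$ and $\lambda(o)=-\log\Pp(O=o)$. Define
\[I^*(A;O)=\sum_{a,o}\frac{\lambda(a)}{\lambda(a)+\lambda(o)}\,\Phi\bigl(\Pp(A=a,O=o),\ \Pp(A=a)\Pp(O=o)\bigr),\]
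where we sum over values of positive probability and read $0/0$ as $1/2$.
\end{dfn}

Note that $I^*(A;O)+I^*(O;A)=I(A;O)$.

\begin{lem}[Sharing Lemma]\label{lem:share}
For all $n,q$ and $\gamma>0$ there is $\eta_1>0$ with the following property. Suppose $A_1,\dots,A_n,O_1,\dots,O_n$ each take at most $q$ values, each $O_i$ is a function of $(A_j)_{j\ne i}$, and each $A_i$ has a value of probability at least $1-\eta_1$. Then
\[\sum_iI^*(A_i;O_i)\le(1+\gamma)\TC(A_1,\dots,A_n).\]
\end{lem}
\begin{proof}
Suppose not, and take a sequence of counterexamples with $\eta_1\to0$. Pass to a subsequence along which the alphabets and the functions $O_i$ are fixed, each of the finitely many quantities below is either always or never zero, and their ratios converge in $[0,\infty]$. Asymptotic notation refers to this subsequence. Each $A_i$ and each $O_i$ has one \emph{likely} value, whose probability tends to $1$. The other values are \emph{rare}.

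Let $P$ be the law of $(A_1,\dots,A_n)$, and let $Q$ be the product of its marginals. For an outcome $\alpha=(\alpha_1,\dots,\alpha_n)$ put $\Phi_\alpha=\Phi(P(\alpha),Q(\alpha))$. The total correlation is $\kappa=\sum_\alpha\Phi_\alpha$, which is positive and bounded. By the log-sum inequality, every event $E$ satisfies
\begin{equation}\label{eq:logsum}
\Phi(P(E),Q(E))\le\sum_{\alpha\in E}\Phi_\alpha\le\kappa.
\end{equation}
We use two elementary facts about numbers $x,y$ with $\Phi(x,y)\le\kappa$.
\begin{itemize}
\item[(a)] If $y\gtrsim\kappa$, then $x-y=O(\sqrt{\kappa y})$. If $y=o(\kappa)$, then $x=o(\kappa)$. In both cases $x-y=O(\sqrt{\kappa y})+o(\kappa)$.
\item[(b)] If $y\gtrsim\kappa$, $y'/y\to1$, and $x'-y'=x-y+o(\sqrt{\kappa y})$, then $\Phi(x',y')=\Phi(x,y)+o(\kappa)$.
\end{itemize}
Fact (a) follows from $\Phi(x,y)\ge(x-y)^2/(2\max(x,y))$ and the superlinear growth of $\Phi$ in $x$. For (b), use homogeneity and continuity when $y\asymp\kappa$, and $\Phi(x,y)\sim(x-y)^2/(2y)$ when $y/\kappa\to\infty$.

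A \emph{cell} is an event $\{A_i=a,O_i=o\}$, considered together with its index $i$. Write $p$ for its probability and $r=P(a)P(o)$. Its \emph{term} is $\Phi(p,r)$, which is at most $I(A_i;O_i)\le\kappa$. Its \emph{weight} is $\lambda(a)/(\lambda(a)+\lambda(o))$. We must show that the weighted sum of all terms is at most $\kappa+o(\kappa)$.

\emph{Cells with a likely value.} Suppose $a$ is rare and $o$ is likely. The differences $p-r$ sum to zero over the cells with a given $i$ and $a$. So (a), applied to the other cells in this sum, gives $p-r=o(\sqrt{\kappa P(a)})+o(\kappa)$. If $P(a)\gtrsim\kappa$, the term is at most $(p-r)^2/r=o(\kappa)$. Otherwise it is $O(P(a))=o(\kappa)$. The case where $a$ is likely and $o$ is rare is symmetric. If both are likely, then $p-r$ is the sum of the differences over the cells with two rare values. This is $o(\sqrt\kappa)$, so the term is again $o(\kappa)$.

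It remains to consider cells with two rare values whose terms are $\asymp\kappa$. Call such a cell \emph{weak} if $p\lesssim r$ and \emph{strong} if $p/r\to\infty$.

\emph{Weak cells.} Here the term is $O(r)$, so $r\gtrsim\kappa$ and $P(o)/\kappa\to\infty$. By \eqref{eq:logsum} and (a), $Q(o)=P(o)+O(\sqrt{\kappa P(o)})$. The $Q$-probability of the cell is therefore
\[P(a)Q(o)=r+o(\sqrt{\kappa r}).\]
Call an outcome $\alpha$ in the cell \emph{main} if $Q(\alpha)\asymp r$. Every other outcome in the cell has $Q(\alpha)=o(r)$, and so $P(\alpha)-Q(\alpha)=o(\sqrt{\kappa r})$ by (a). By (b) and \eqref{eq:logsum}, the term is at most $\sum_{\alpha\text{ main}}\Phi_\alpha+o(\kappa)$.

For a main outcome, $\lambda(a)+\lambda(o)=\sum_j\lambda(\alpha_j)+O(1)$, and this tends to infinity. So the weight of the cell is $(1+o(1))\lambda(\alpha_i)/\sum_j\lambda(\alpha_j)$. Each outcome lies in one cell for each $i$. Hence the weak cells contribute at most
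\begin{equation}\label{eq:weak}
\sum_{\alpha:\ Q(\alpha)\gtrsim\kappa}\Phi_\alpha+o(\kappa).
\end{equation}

\emph{Strong cells.} Put $\ell=\log(p/r)$. The term is asymptotic to $p\ell$, so $p\ell\asymp\kappa$ and $p=o(\kappa)$. Now call an outcome in the cell \emph{main} if $P(\alpha)\asymp p$. The term equals $\sum_{\alpha\text{ main}}P(\alpha)\ell+o(\kappa)$.

Fix an outcome $\alpha$ that is main for some strong cell. Let $J$ be the set of indices $i$ of such cells, and let $o_i,p_i,\ell_i,\theta_i$ be their values of $o,p,\ell$ and their weights. Put
\[\tau=\log\frac{P(\alpha)}{Q(\alpha)}=\log P(\alpha)+\sum_j\lambda(\alpha_j).\]
For $i\in J$, let $E$ be the event that $A_j=\alpha_j$ for all $j\ne i$. Then $P(E)\le P(o_i)$. If $Q(E)\ge2P(E)$, then \eqref{eq:logsum} gives $Q(E)\lesssim\kappa\lesssim P(o_i)\ell_i$. So $Q(E)\lesssim P(o_i)\ell_i$ in any case. Since $Q(\alpha)=P(\alpha_i)Q(E)$, we get
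\[\tau\ge\ell_i-\log\ell_i-O(1).\]
In particular $\tau\to\infty$, so $\Phi_\alpha\sim P(\alpha)\tau$ and $Q(\alpha)=o(\kappa)$.

We claim that $\sum_{i\in J}\theta_i\ell_i\le(1+o(1))\tau$. If $\sum_J\theta_i\le1$, this follows from the last display. If $\sum_J\theta_i\ge1$, we use
\[\theta_i\ell_i=\lambda(\alpha_i)+\theta_i\log p_i=\lambda(\alpha_i)+\theta_i\log P(\alpha)+O(1).\]
Since $\log P(\alpha)\le0$, summing over $J$ gives at most $\tau+O(1)$. This proves the claim. Hence the strong cells contribute at most
\begin{equation}\label{eq:strong}
\sum_{\alpha:\ Q(\alpha)=o(\kappa)}\Phi_\alpha+o(\kappa).
\end{equation}
The sums \eqref{eq:weak} and \eqref{eq:strong} involve disjoint sets of outcomes, so their total is at most $\kappa+o(\kappa)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thaw}}

Put $D=d+1$. Independently of $X$ and of each other, let the vertices $u$ of $T_D$ choose uniformly random ordered pairs $(\sigma_1(u),\sigma_2(u))$ of distinct neighbors. We say that $u$ \textbf{ignores} $\sigma_1(u)$. The edge $(u,v)$ discards its child coming from $\sigma_1(u)$, or from $\sigma_2(u)$ if $\sigma_1(u)=v$. The discarded child is uniformly distributed, and is independent of whether $u$ ignores $v$.

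Define $m$-frozen edges using only the retained children. By the invariance of $X$, an edge is $m$-frozen with the same probability as in the theorem. Let $A^m_{uv}=X(u)$ if $(u,v)$ is $m$-frozen, and $A^m_{uv}=*$ otherwise. The \textbf{message} on $(u,v)$ is $A_{uv}=\lim_mA^m_{uv}$.

Because $X$ is proper, $A_{uv}$ is a function of the messages on the retained children. It is the missing color if exactly $k-1$ colors occur among them, and it is $*$ otherwise. Suppose for a contradiction that $\Pp(A_{uv}\ne*)>0$.

\subsubsection*{Step 1: revealing most of the labels}
For a random probability measure $\nu$ on labellings, independent of $\sigma$, define
\[\Delta(\nu)=\E\Bigl[1-\sum_a\nu(A_{uv}=a)^2\Bigr].\]
Define $\Delta_m(\nu)$ in the same way using $A^m$. If $\nu$ averages to the law of $X$, then
\[|\Delta(\nu)-\Delta_m(\nu)|\le2\Pp(A_{uv}^m\ne A_{uv}).\]

When $\nu$ is the law of $X$ itself, $\Delta(\nu)>0$. Otherwise $A_{uv}$ would be a function of $\sigma$, which would force $X(u)$ to be almost surely constant. That is impossible for an invariant coloring. Fix $\eta>0$ smaller than half this value of $\Delta$, and small enough for Step 2. Choose $m$ with $\Pp(A^m_{uv}\ne A_{uv})<\eta/4$.

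Reveal each iid label independently with probability $t$, and let $\nu_{n,t}$ be the conditional law of $f_n$. The quantity $\Delta_m(\nu_{n,t})$ is continuous in $t$. It vanishes at $t=1$, and for large $n$ it exceeds $\eta$ at $t=0$. Choose $t_n$ at which it equals $\eta$, and let $\nu$ be a subsequential limit in law of $\nu_{n,t_n}$. Then $\nu$ averages to the law of $X$, and
\begin{equation}\label{eq:delta}
0<\Delta(\nu)<2\eta.
\end{equation}

From now on, entropies and informations are computed with $X$ distributed according to $\nu$ and with $\sigma$ held fixed. They are thus random variables depending on $(\nu,\sigma)$. Two properties of the approximations survive the limit.

First, let $\mathcal N_0(e)=\{e\}$, and let $\mathcal N_{j+1}(e)$ be the set of edges meeting an edge of $\mathcal N_j(e)$. Let $\alpha_j$ be the expected joint entropy of the messages, in both directions, on $\mathcal N_j(e)$. Let $\beta_j$ be the same for $\bigcup_{e\ni v}\mathcal N_j(e)$. Then
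\begin{equation}\label{eq:star}
\beta_j\ge\tfrac D2\alpha_j.
\end{equation}
Indeed, for $\nu_{n,t_n}$ and the local messages $A^{m'}$ this is Lemma \ref{lem:star}, with $\mathcal E$ consisting of $\sigma$ and the revealed data. Let $n\to\infty$, and then let $m'\to\infty$.

Second, Lemma \ref{lem:sparse} applies to every vertex set that is an equivariant Borel function of $(\nu,\sigma)$. To see this, approximate the indicator at $v$ in $L^1$ by a continuous function. Average that function over the compact stabilizer of $v$, and threshold it at a level near $1/2$ that is not an atom. The resulting set is a weak limit of fiid sets, because each $(\nu_{n,t_n},\sigma)$ is fiid.

\subsubsection*{Step 2: no information crosses an edge}
For $e=uv$, put $J_e=I(A_{uv};A_{vu})$. We show that $\E J_e=0$.

Let $C_v$ be the total correlation of all $D$ messages entering $v$. Let $C'_v$ be that of the $d$ messages that $v$ does not ignore. Write $h=\E H(A_{uv})$. The entering messages determine the leaving ones, so $\beta_0=Dh-\E C_v$. Also $\alpha_0=2h-\E J_e$. Thus \eqref{eq:star} gives
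\begin{equation}\label{eq:budget}
\E C_v\le\tfrac D2\E J_e.
\end{equation}

Every message leaving $v$ is a function of the messages that $v$ does not ignore. The chain rule therefore gives $C_v\ge C'_v+J_{v\sigma_1(v)}$. Call an edge \textbf{open} if neither endpoint ignores the other. By the choice of the discarded children, $J_e$ is independent of which endpoints of $e$ ignore each other. Hence
\begin{equation}\label{eq:ignored}
\E C_v\ge\E C'_v+\E J_e,\qquad\E\sum_{e\ni v\text{ open}}J_e=\frac{d^2}{D}\E J_e.
\end{equation}

We now bound $C'_v$ from below. Put $M=4d^2$ and $\gamma=1/M$. Take $\eta_1$ from the Sharing Lemma with $n=d$ and $q=k+1$. Let $S$ be the set of vertices at which some entering message has no value of $\nu$-probability at least $1-\eta_1$. By \eqref{eq:delta}, $S$ has density at most $2D\eta/\eta_1$. We have
\begin{align*}
C'_v&\ge\max_{e\ni v\text{ open}}J_e&&\text{for all }v,\\
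C'_v&\ge\frac1{1+\gamma}\sum_{uv\text{ open}}I^*(A_{uv};A_{vu})&&\text{for }v\notin S,
\end{align*}
where an empty maximum is $0$. The first bound is data processing, and the second is the Sharing Lemma.

To combine them, put $\psi(v)=(1-\dist(v,S)/M)_+$ and take the convex combination with weights $\psi(v)$ and $1-\psi(v)$. Let $\psi^-_e$ and $\psi^+_e$ be the smaller and larger values of $\psi$ on the endpoints of $e$. Then
\[C'_v\ge\max_{e\ni v\text{ open}}\psi^-_eJ_e+\frac1{1+\gamma}\sum_{uv\text{ open}}(1-\psi^+_{uv})I^*(A_{uv};A_{vu}).\]

For $s>0$, the open edges with $\psi^-_eJ_e>s$ lie within distance $M$ of $S$. If $\eta$ is small enough in terms of $d$ and $k$, Lemma \ref{lem:sparse} shows that the graph they span has average degree at most $2(1+\gamma)$. Integrating over $s$ gives
\[\E\max_{e\ni v\text{ open}}\psi^-_eJ_e\ge\frac1{2(1+\gamma)}\E\sum_{e\ni v\text{ open}}\psi^-_eJ_e.\]
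In the expectation of the second term, symmetry lets us replace $I^*(A_{uv};A_{vu})$ by $J_{uv}/2$. Since $\psi^+_e-\psi^-_e\le\gamma$, we conclude that
\[\E C'_v\ge\frac{1-\gamma}{2(1+\gamma)}\cdot\frac{d^2}D\E J_e\ge\frac{d^2-\frac12}{2D}\E J_e.\]
With \eqref{eq:ignored} and the identity $d^2+2D=D^2+1$, this gives
\[\E C_v\ge\Bigl(\frac D2+\frac1{4D}\Bigr)\E J_e.\]
Comparing with \eqref{eq:budget}, we find that $\E J_e=0$.

\subsubsection*{Step 3: distant messages are independent}
The following is the usual monotonicity argument for Bowen's $f$-invariant. For each edge $e'\ni v$, the set $\mathcal N_{j+1}(e')$ contains $\bigcup_{e\ni v}\mathcal N_j(e)$. Subadditivity of conditional entropy gives
\[\beta_{j+1}\le\beta_j+D(\alpha_{j+1}-\beta_j).\]
Using \eqref{eq:star} for $j$ and $j+1$, we get $\alpha_{j+1}\ge d\alpha_j$. By Step 2, $\alpha_0=2h$, so $\alpha_j\ge2d^jh$.

All messages on $\mathcal N_j(e)$ are functions of the $2d^j$ messages sent inward by the leaves of this subtree. Each of those has expected entropy $h$. So, almost surely, they are independent under $\nu$.

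\subsubsection*{Step 4: the contradiction}
List the inward messages from the vertices of $\br_v(u)$ at distance $j$ from $u$ as $B_1,\dots,B_{d^j}$. They do not involve $\sigma'$, the part of $\sigma$ at the vertices of $\br_v(u)$ closer to $u$. Given $\sigma'$, the message $A_{uv}$ is a function of $(B_i)_{i\in\Lambda}$ for a set $\Lambda$ determined by $\sigma'$. Each $i$ lies in $\Lambda$ with probability $(1-1/d)^j$.

Let $Y$ be the restriction of $X$ to a finite set. Since the $B_i$ are independent, conditioning on more of them can only increase $I(Y;B_i\mid\cdot)$. Hence
\[I(Y;A_{uv})\le\sum_{i\in\Lambda}I(Y;B_i\mid B_1,\dots,B_{i-1}).\]
Averaging over $\sigma'$ bounds the right side by $(1-1/d)^jH(Y)$. Letting $j\to\infty$, we see that $A_{uv}$ is almost surely $\nu$-independent of every such $Y$, and hence of $X$.

For fixed $\sigma$, however, $A_{uv}$ is a function of $X$. It must then be constant under $\nu$, so $\Delta(\nu)=0$. This contradicts \eqref{eq:delta}. \qed

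\section{Repairing the mistakes}

We now work on $T_d$. An edge that is not frozen can be repaired by a finite recoloring, but the mistakes might sit exactly where repairs are largest. We show that large repairs are too rare for this to matter.

\begin{dfn}
Fix a $k$-labelling $f$. A \textbf{repair} at $(u,v)$ gives $u$ a new color $c\ne f(u)$, and recursively performs a repair at each child of $(u,v)$ of color $c$. It must recolor only finitely many vertices. The \textbf{cost} of $(u,v)$ is the least number of vertices recolored by a repair, or $\infty$ if there is no repair.
\end{dfn}

After a repair, every edge other than $uv$ with a recolored endpoint is properly colored. So if $f(u)=f(v)$, a repair removes that mistake and creates none. We have
\begin{equation}\label{eq:cost}
\cost(u,v)=1+\min_{c\ne f(u)}\ \sum_{w\sim u,\ w\ne v,\ f(w)=c}\cost(w,u).
\end{equation}
An edge that is not $m$-frozen has cost at most $d^m$. The event $\cost(u,v)\le x$ depends only on the colors within distance $x$ of $u$.

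\begin{lem}\label{lem:branch}
For every $\gamma>0$, the following holds for all fiid vertex sets $S$ of sufficiently small density $p$ and all $n\geq 1$. The probability that $v\in S$ and that three branches at $v$ of the forest induced on $S$ each have at least $n$ vertices is at most $(1/n+\gamma)p$.
\end{lem}
\begin{proof}
Let $S'$ be the subforest spanned by the edges of $S$ with at least $n$ vertices of their component on each side. The vertices in question have degree at least $3$ in $S'$.

Let $w$ be a leaf of $S'$, and consider the side of its $S'$-edge that contains $w$. This is a finite set of at least $n$ vertices, and it spans no edge of $S'$. These sets are disjoint for different leaves. By mass transport, the leaves of $S'$ have density at most $p/n$.

By Lemma \ref{lem:sparse}, $S'$ has average degree at most $2+\gamma$. So the density of vertices of degree at least $3$ exceeds the density of leaves by at most $\gamma p$.
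\end{proof}

\begin{lem}\label{lem:tail}
There are $\eta_*>0$, $L>1$ and $\beta>1$, depending only on $d$, with the following property. If $f$ is an fiid $k$-labelling, $x_0\geq1$, and $\Pp(\cost>x_0)\le\eta_*$, then
\[\Pp(\cost>y)\le(Lx_0/y)^\beta\qquad\text{for all }y>0.\]
\end{lem}
\begin{proof}
Fix $b\in(1,2)$ with $d^{b-1}\le9/8$, and let $x\ge x_0$. Call a directed edge \emph{heavy} if its cost exceeds $x$. For a heavy edge $e$, let $Z(e)$ count $e$ together with the descendants reached from it through heavy children. We claim that
\begin{equation}\label{eq:size}
Z(e)\ge\Bigl(\frac{\cost(e)}{8dx}\Bigr)^b.
\end{equation}

We may assume that $Z(e)$ is finite and that $\cost(e)>8dx$, and we induct on $Z(e)$. By \eqref{eq:cost}, for each color other than that of $e$, the heavy children of that color have total cost at least $\cost(e)-dx\ge\frac78\cost(e)$. By induction and H\"older's inequality, their values of $Z$ add up to at least $d^{1-b}(7/8)^b>1/2$ times the right side of \eqref{eq:size}. There are at least two such colors, since $k\geq3$. This proves the claim.

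Let $S$ be the set of tails of heavy edges. Suppose $\cost(u,v)>Lx$, where $L\ge8d^3$. By \eqref{eq:cost}, $(u,v)$ has two children $(w,u)$ and $(w',u)$ of cost more than $Lx/d$. Likewise, $(w,u)$ has two children of cost more than $Lx/d^2$. By \eqref{eq:size}, $w$ has three branches in $S$ with at least $n=(L/8d^3)^b$ vertices each: two through these children, and one through $u$ and $w'$.

The density of $S$ is at most $d\,\Pp(\cost>x)\le d\eta_*$. So for $\eta_*$ small in terms of $\gamma$, Lemma \ref{lem:branch} gives
\[\Pp(\cost>Lx)\le d^2(1/n+\gamma)\,\Pp(\cost>x).\]
Fix $\beta\in(1,b)$. Choose $L$ large and then $\gamma$ small, so that $d^2(1/n+\gamma)\le L^{-\beta}$. Now iterate, starting from $x=x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take block factor $k$-labellings of $T_{d+1}$ whose errors tend to $0$ and whose laws converge. By padding, their restrictions to $T_d$ are fiid labellings of $T_d$. Theorem \ref{thm:thaw} then gives a fixed $x_0$ for which there are fiid $k$-labellings $f$ of $T_d$ with
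\[\Pp(\cost>x_0)\le\eta_*/2\]
and arbitrarily small error.

Consider the complete metric space of fiid $k$-labellings of $T_d$, with metric $\rho(f,g)=\Pp(f(v)\ne g(v))$. On it, define the continuous function
\[\omega(g)=\frac{dLx_0}{1-1/\beta}\,\err(g)^{1-1/\beta}.\]
Choose $f$ as above with $\omega(f)$ so small that every $g$ with $\rho(f,g)\le\omega(f)$ satisfies $\Pp(\cost>x_0)\le\eta_*$. This is possible because the event is local. Ekeland's variational principle \cite{Ek} gives $g$ with $\rho(f,g)\le\omega(f)$ such that no $g'\ne g$ satisfies
\begin{equation}\label{eq:ek}
\rho(g,g')\le\omega(g)-\omega(g').
\end{equation}

Suppose $\epsilon=\err(g)>0$, and put $y=2Lx_0\epsilon^{-1/\beta}$. By Lemma \ref{lem:tail}, $\Pp(\cost>y)<\epsilon$. So a positive density of vertices are tails of monochromatic edges of cost at most $y$.

Mark each vertex with the shortest initial string of bits of its iid label that is shared by no other vertex within distance $2y+2$. Some mark occurs on a positive density $\delta$ of these tails, and the tails with that mark are more than $2y+2$ apart. At each of them, perform a repair of size at most $y$ that removes a mistake, using the labels to break ties. The repairs do not interact.

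Let $g'$ be the result, and let $\epsilon'=\err(g')$. By mass transport, $\rho(g,g')\le y\delta$ and $\frac d2(\epsilon-\epsilon')\ge\delta$. By concavity,
\[\rho(g,g')\le dLx_0\,\epsilon^{-1/\beta}(\epsilon-\epsilon')\le\omega(g)-\omega(g').\]
Thus $g'\neq g$ satisfies \eqref{eq:ek}, a contradiction. So $\err(g)=0$, and $g$ is a coloring.
\end{proof}

\section{Treeings and graphs of large girth}\label{sec:other}

This section proves Theorem \ref{thm:second}, using only Lemma \ref{lem:sparse} from the earlier sections. We place the $k$ colors on a circle and correct mistakes by slowly rotating it. To organize the rotations, we first cut the neighborhood of the mistakes into finite pieces.

Put $M=k(k+1)$, $L=2M+1$ and $K=2L+1$. Let $f$ be a $k$-labelling of $T_d$. Let $c$ be an auxiliary labelling, with finitely many values, that distinguishes any two vertices within distance $L+2$. Write $r(v)$ for the distance from $v$ to the nearest monochromatic edge of $f$. Let $W$ be the forest induced on $\{v:r(v)\le2M\}$.

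\begin{dfn}
Set $W_0=W$. An edge of $W_t$ is \textbf{eligible} if all vertices at $W_t$-distance less than $L$ from it have degree $2$ in $W_t$. Let $Z_t$ be a maximal set of eligible edges at pairwise $W_t$-distance at least $L$, chosen greedily in the order given by $c$.

To \textbf{rake} a forest is to delete all edges with an endpoint of degree $1$. Obtain $W_{t+1}$ by raking $W_t\sm Z_t$ exactly $K$ times. Put $Z=\bigcup_tZ_t$.

Every directed edge of $W$ has \textbf{height} at least $0$. It has height at least $t+1$ if, by passing to a child in $W$ at most $2L$ times, we can reach an edge with two children of height at least $t$.
\end{dfn}

\begin{lem}\label{lem:cut}
\begin{enumerate}
\item Distinct edges of $Z$ in one component of $W$ are at distance at least $L$.
\item Every edge of $W_t$ has height at least $t$ in both directions.
\item If no edge within distance $Kt$ of a vertex $x\in W$ lies in $W_t$, then the component of $x$ in $W\sm Z$ lies within distance $2Kt$ of $x$.
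\end{enumerate}
\end{lem}
\begin{proof}
For (1), take a closest offending pair $e\in Z_s$, $e'\in Z_t$, with $s\le t$. The path between them contains no other edge of $Z$, and it cannot be raked while $e$ and $e'$ are present. So it lies in $W_s$. If $s=t$, this contradicts the choice of $Z_s$. If $s<t$, then the eligibility of $e$ means that $e'$ is deleted within $L$ rakes of $W_s\sm Z_s$, which is also a contradiction.

For (2), an edge $(u_0,v)$ of $W_{t+1}$ extends to a path $v,u_0,\dots,u_K$ in $W_t\sm Z_t$. If $u_1,\dots,u_{2L}$ all had degree $2$ in $W_t$, we could add $u_Lu_{L+1}$ to $Z_t$. So one of them has degree at least $3$, and we finish by induction.

For (3), the middle edge of a path of length $2Kt+1$ in $W\sm Z$ survives $Kt$ rakes, and so lies in $W_t$.
\end{proof}

\begin{lem}\label{lem:rotate}
Suppose $W\sm Z$ has finite components. Then there is a $(k+1)$-coloring of $T_d$, equivariant in $(f,c)$, that uses one of its colors only on $W$. There is also a constant $C_0$ such that, for $t\geq1$, if no edge within distance $C_0t$ of $x$ has height at least $t$, then the color of $x$ is determined by $f$ and $c$ within distance $O(t)$.
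\end{lem}
\begin{proof}
Root each component of $W\sm Z$ at its center, breaking ties with $c$. Let $a(v)\in\{0,1\}$ be the parity of the number of monochromatic edges between $v$ and its root, and let $a=0$ off $W$. Define
\[g(v)=\frac{f(v)}k+\frac{a(v)}2\Bigl(1-\frac{r(v)}M\Bigr)_+\in\mathbb R/\mathbb Z.\]

Let $Z'$ be the set of edges of $Z$ with an endpoint at which $r<M$. Across a monochromatic edge outside $Z'$, the values of $g$ are antipodal. Across any other edge outside $Z'$, they are at distance at least $1/k-1/(2M)$.

A path of length at most $2M$ between two edges of $Z'$ would lie in $W$. By Lemma \ref{lem:cut}(1), the edges of $Z'$ are therefore more than $2M$ apart in $T_d$. For each $uv\in Z'$ with $c(u)<c(v)$, choose $b\in(-1/2,1/2]$ so that $g(u)+b$ is antipodal to $g(v)$. Add $b\,(1-\dist(u,w)/M)_+$ to $g(w)$ for every $w\in\br_v(u)$. These corrections lie in $W$ and do not interact. They change the difference across any edge outside $Z'$ by at most $1/(2M)$.

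Adjacent values are now at distance at least $1/k-1/M=1/(k+1)$. Dividing the circle into $k+1$ equal half-open arcs gives a coloring. One arc contains no multiple of $1/k$, so its color is used only on $W$.

Finally, the color of $x$ depends only on the components of $W\sm Z$ that come within distance $M$ of $x$, together with $f$ and $c$ near them. For $C_0=3K+M+1$, Lemma \ref{lem:cut}(2) and (3) show that these components have diameter $O(t)$ and are determined after $t$ stages. Each stage has bounded radius.
\end{proof}

\begin{lem}\label{lem:height}
If $f$ is a block factor of sufficiently small error, then the probability $p_t$ that a given directed edge has height at least $t$ is at most $C\exp(-e^{c't})$ for some $C,c'>0$.
\end{lem}
\begin{proof}
We first show that $p_t\to0$. Call a subtree \emph{thick} if it has at least one edge, has no leaves, and each of its paths whose inner vertices all have degree $2$ has at most $2K$ edges. If $p_t\not\to0$, then by compactness $W$ contains a thick subtree with positive probability. The union $U$ of all thick subtrees of $W$ is fiid, and its components are thick.

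Let each vertex of degree $2$ in $U$ send mass $1/2$ to each end of its maximal path of such vertices. A vertex of degree $j\ge3$ receives at most $jK\le3K(j-2)$. By mass transport, $U$ has average degree at least $2+1/(3K+1)$. When the error of $f$ is small, $W$ has small density, and this contradicts Lemma \ref{lem:sparse}.

Next, suppose membership in $W$ is determined by the labels within distance $R$. Consider an edge of height at least $t+R+2$. Unfold the definition of height once, and then $R+1$ more times on each of the two sides. This gives two directed edges of height at least $t$, within bounded distance, whose heights are determined by disjoint sets of labels. Hence $p_{t+R+2}\le Bp_t^2$ for a constant $B$. Since $p_t\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Fix a block factor $f$ as in Lemma \ref{lem:height}, with $W$ of density at most $\epsilon$.

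For (1), Holroyd, Schramm and Wilson \cite[Theorem 6]{HSW} show that every graph of bounded degree has an automorphism-equivariant finitary fiid coloring with finitely many colors, whose coding radius has tower-function tails. Applied to a power of $T_d$, this supplies $c$. The probability that some edge within distance $C_0t$ of $x$ has height at least $t$ is at most $d^{O(t)}p_t$. So $W\sm Z$ almost surely has finite components, and Lemma \ref{lem:rotate} gives the coloring and the tail bound.

For (2), attach trees to make the graph $d$-regular. Give its vertices independent labels from the finite alphabet read by $f$. If the girth is large in terms of $t$, then the event that a directed edge has height at least $t$ is defined on a tree-like ball and has probability $p_t$. It shares labels with at most $\Delta=d^{O(t)}$ other such events. Fix $t$ with $p_t(\Delta+1)^8\le2^{-15}$. By the Lov\'asz Local Lemma and compactness, some assignment of labels avoids all these events.

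Choose $c$ greedily, and lift $c$ and the labels to the universal cover of each component. No edge of the cover has height at least $t$, so Lemma \ref{lem:rotate} colors the cover by a rule of bounded radius. The coloring is invariant under deck transformations, so it descends to the graph.

If the graph is Borel, we may take $c$ Borel \cite{KST}, and we may assume that $\mu$ is quasi-invariant. Bernshteyn's measurable local lemma \cite{Be} applies to Borel families of events of bounded size, each of probability at most $p$ and sharing variables with at most $\Delta$ others. It gives a $\mu$-measurable assignment avoiding them whenever $p(\Delta+1)^8\le2^{-15}$. So the labels can be chosen measurably, and then the coloring is measurable too.
\end{proof}

\section{Some open questions}

The spare edge at each vertex is used only in Theorem \ref{thm:thaw}. Thus $\cf(d)\ne\ca(d)$ can hold only when $d$ is the last degree at which $\ca(d)$ colors approximately suffice.

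\begin{prb}
Is $\cf(d)=\ca(d)$ for every $d\ge3$?
\end{prb}

The proof of Theorem \ref{thm:main} gives no control on the coding radius, so it does not let us drop the extra color from Theorem \ref{thm:second}.

\begin{prb}
If $T_{d+1}$ has an approximate fiid $k$-coloring, is every graph of maximum degree $d$ and large girth $k$-colorable?
\end{prb}

\end{document}
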